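\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}{Algorithm}
\newtheorem{open}{Open Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Continuous Blooming of Arbitrary Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that every unfolding of every polyhedral surface, convex or not
  and of any genus, can be refined by further cuts and creases so that it
  opens flat by a rigid motion without self-intersection.
  Either the creases or the cuts can be kept linear in number.
  They cannot both be bounded in terms of the number of faces,
  and cuts alone, which suffice for convex polyhedra, do not suffice in general.
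\end{abstract}

\section{Introduction}

Making a polyhedral shape out of stiff sheet poses a static problem and a
kinematic one. The static problem is to cut the surface so that it lies in
the plane as one piece without overlap. The kinematic problem is to move this
piece into its final position, bending it only at hinges, with no collision
on the way. Both have been solved for convex polyhedra. For nonconvex
polyhedra there is a substantial literature on the first problem, but we know
of no general positive result on the second.

This paper gives one. Every polyhedron that can be cut from a sheet can also
be folded from it, provided that we may add more cuts and may score the sheet
with creases, which bend during the motion and are flat again at its end.

\paragraph{Unfolding.}
A \emph{polyhedral surface} is a finite simplicial complex in $\R^3$ that is
a connected 2-manifold, of any genus and possibly with boundary.
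Its \emph{facets} are its maximal flat regions, and its \emph{edges} are the
segments along which facets meet at a nonflat angle.
Given finitely many straight \emph{cuts}, the \emph{cut surface} is what
remains after deleting the cuts and the boundary. The cuts form an
\emph{unfolding} if the cut surface is connected and has an injective local
isometry to the plane, called the \emph{development}.
The \emph{size} of an unfolding is the least number $n$ of triangles in a
triangulation of the surface in which every cut is a union of triangle sides.
Unfoldings exist for all convex polyhedra \cite{SS86,AO92} and for all
orthogonal polyhedra of genus at most two \cite{DFO07,DDFO17}.

\paragraph{Blooming.}
A \emph{crease} is a segment drawn in a facet. The uncut parts of the edges
and creases are the \emph{hinges}, and they divide the cut surface into
\emph{plates}. A \emph{continuous blooming} is a continuous family of
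injective maps from the cut surface to $\R^3$, rigid on every plate, that
starts at the inclusion and ends at the development. Injectivity forbids
touching as well as crossing. A \emph{refinement} of an unfolding adds cuts
and creases while keeping the cut surface connected, so it does not change
the outline of the development. We count cuts and creases as segments; one
crease may be crossed by many cuts.

Biedl, Lubiw, and Sun \cite{BLS05} found an unfolding of an orthogonal
polyhedron that has no blooming. Connelly conjectured that every convex
polyhedron has an unfolding that blooms \cite{MP08}, and Demaine, Demaine,
Hart, Iacono, Langerman, and O'Rourke \cite{DDH11} proved it. They showed that
the source unfolding blooms, and that any unfolding of a convex polyhedron
blooms after linearly many additional cuts, with no creases. Their motions
keep the unrolled material in supporting planes of the polyhedron, and so
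depend on convexity.

Results for nonconvex shapes are known in other models. Any folded state of a
polygon can be reached if creases may travel across the paper and layers may
touch \cite{DDMO04}. Any polyhedral surface can be crushed flat with countably
many traveling creases \cite{ADD21}. Closest to our results in spirit is the
theory of hinged dissections \cite{AAC12}, where a hinged figure is subdivided
until it can move without collision.

\paragraph{Our results.}
We show that every unfolding of every polyhedral surface has a refinement with
a continuous blooming, and we give two constructions. Both are guided by a
motion of a tree, described in Section~\ref{sec:tree}.

First, in Section~\ref{sec:creases}, we use at most $4(n-1)$ creases and
finitely many cuts. The cuts make telescoping connectors, which let us explode
the polyhedron until its faces are too far apart to obstruct one another.
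Second, in Section~\ref{sec:cuts}, we use $O(n)$ cuts and finitely many
creases. Here the creases let us shrink each face within its own footprint.
It follows that a surface can be folded from a flat sheet exactly when it has
an unfolding. In particular, this holds for every orthogonal polyhedron of
genus at most two, and for the example of \cite{BLS05}.

Next we show that the two ways in which these results differ from the convex
case are unavoidable. Section~\ref{sec:lower} gives polyhedra with a fixed
number of facets for which every blooming, of any unfolding, needs
arbitrarily many cuts and creases in total. Section~\ref{sec:hooks} gives an
unfolding that no additional cuts can make bloom without creases.

Finally, Section~\ref{sec:source} answers the second open problem of
\cite{DDH11}: opening the hinges of a source unfolding monotonically can cause
a collision, even on a tetrahedron. Section~\ref{sec:open} lists what remains
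open.

\section{Flattening a Tree}
\label{sec:tree}

Fix an unfolding of size $n\ge2$ and a triangulation with $n$ triangles as
above. The uncut sides connect the triangles. Choose among them a spanning
tree of the dual graph, call its $n-1$ sides \emph{chords}, and cut all other
sides. The triangles have two \emph{placements} in $\R^3$: \emph{folded}, as on
the surface, and \emph{developed}. Both have the following property.
\begin{quote}
  $(*)$ The interior of a triangle meets no other closed triangle, and the
  interior of a chord meets only the two triangles that share it.
\end{quote}
Our plan is to move both placements to the same state, up to a rigid motion
of space. Playing the second motion backward then completes a blooming.
Whenever material rises from the plane of a triangle, we use the same side of
that triangle in both placements.

A \emph{guide tree} is a rooted tree of segments, each lying in one triangle,
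that is embedded in both placements. It passes between triangles only at one
interior point of each chord. That point is a \emph{hinge node}: it has degree
two, is not the root, and its two segments are transversal to the chord.
Segments at the root have \emph{depth}~$1$, their children have depth~$2$,
and so on.

\begin{algorithm}[Tree-Shrink]
  Fix a small $\lambda>0$. Visit the segments in post-order. For a segment $xy$
  of depth $j$, with $x$ nearer to the root:
  \begin{enumerate}
  \item If $y$ is a hinge node, rotate everything below $y$ about the chord
    at $y$, opening the dihedral angle there until it is flat.
  \item Shorten $xy$ to length $\lambda^j$ by moving $y$ toward $x$,
    translating everything below $y$ along with it.
  \end{enumerate}
\end{algorithm}

The outcome is the same for both placements: each segment has the direction
it has in the development, and length $\lambda^j$.

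\begin{lemma}\label{lem:tree}
  For small enough $\lambda$, the tree stays embedded throughout Tree-Shrink,
  starting from either placement.
\end{lemma}

\begin{proof}
  Choose $\theta>0$ smaller than every angle between two segments at a common
  node, including the angles that occur during the rotations. This is possible
  because the two segments at a hinge node point into half-planes, bounded by
  the chord, that never coincide. Choose $d>0$ smaller than the length of
  every segment and the distance between any two disjoint segments. Take
  $\lambda<\min\{1/2,\;d/4,\;\frac12\sin(\theta/2)\}$.

  The \emph{branch} of $xy$ consists of $xy$ and everything below $y$.
  Once the algorithm has reached $xy$, everything below $y$ stays within
  $\sum_{i>j}\lambda^i\le2\lambda^{j+1}$ of $y$, while $|xy|\ge\lambda^j$.
  Hence the branch lies in a circular cone with apex $x$, axis $xy$, and
  half-angle less than $\theta/2$, and no point other than $x$ is at the apex.
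  Until the algorithm reaches a segment above $xy$, the branch also stays
  within $2\lambda^2<d/2$ of the original position of $xy$.

  The branches hanging from $y$ thus lie in cones that meet each other, and the
  segment $xy$, only at $y$. By induction, the branch of every segment already
  reached is embedded. At any moment the tree is a union of untouched segments
  and maximal such branches. Consider two of these pieces, and the two original
  segments to which they belong. If those segments are disjoint, then so are
  the pieces, by the choice of $d$. Otherwise the segments share a node, which
  is the apex of any branch involved, and the pieces meet only there by the
  choice of $\theta$.
\end{proof}

Tree-Shrink works because each subtree is small compared with the segment that
carries it. We can arrange this either by making the segments long or by making
the faces small. These two options give our two constructions.

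\section{Blooming with Linearly Many Creases}
\label{sec:creases}

\begin{theorem}\label{thm:creases}
  Every unfolding of size $n$ of a polyhedral surface has a refinement with at
  most $4(n-1)$ creases that has a continuous blooming.
\end{theorem}

It is well known that disjoint convex bodies can be separated by an explosion,
in which each body is translated as if space were being dilated \cite{Daw84};
the same motion separates short linkages \cite{DLOS02}. Our faces have to stay
connected while they fly apart. So we need a connector that can grow
arbitrarily long, using two creases and almost no room.

Take the rectangle $[a-w,b+w]\times[-w,w]$ in the $xy$-plane, with creases
along $x=a$ and $x=b$. Divide it into $4m+1$ \emph{lanes} of equal width,
parallel to the $x$-axis and numbered $0,1,\dots,4m$. Cut it into the following
plates.
\begin{itemize}
\item For $0\le j\le2m$, the plate $Z_j$ consists of all of lane $2j$, the part
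  $x\le a$ of lane $2j-1$ (if $j>0$), and the part $x\ge b$ of lane $2j+1$
  (if $j<2m$).
\item For $1\le j\le2m$, the plate $R_j$ is the part $a\le x\le b$ of lane
  $2j-1$. It is hinged to $Z_{j-1}$ on $x=b$ and to $Z_j$ on $x=a$.
\end{itemize}
The plate $Z_0$ stays rigidly attached to the material behind the rectangle,
along $x=a-w$, and $Z_{2m}$ stays rigidly attached to the material ahead,
along $x=b+w$. All other boundaries of these plates are cut.
We call this serpentine structure a \emph{telescope}.

\begin{lemma}\label{lem:telescope}
  Given $E,\eps>0$, take $m$ large enough. Then the telescope has a motion that
  fixes the material behind it and translates the material ahead by $(t,0,0)$,
  for $t\in[0,E]$. At time $t$ the telescope has height at most $\eps$, and its
  vertical projection is injective, with image in $[a-w,b+w+t]\times[-w,w]$.
\end{lemma}

\begin{proof}
  For $0\le\phi<\pi/2$, let $\delta=(b-a)(1-\cos\phi)$ and $h=(b-a)\sin\phi$.
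  Translate $Z_j$ by $(j\delta,0,0)$ if $j$ is even, and by $(j\delta,0,h)$ if
  $j$ is odd. The two hinges of $R_j$ are then offset by $(b-a)\cos\phi$
  horizontally and by $h$ vertically. Their distance is still $b-a$, so $R_j$
  follows rigidly. Every point keeps its $y$-coordinate, and the material of
  each lane is a graph over an interval of the $x$-axis. This gives injectivity
  and the stated image, with $t=2m\delta$. Fix $\phi_0>0$ for which $h\le\eps$,
  and take $m$ so large that $t\ge E$ at $\phi_0$.
\end{proof}

As guide tree we take the segments that join the centroid $c$ of each triangle
$F$ to the midpoints $q$ of its chords. It is embedded by $(*)$.
For each such segment, use coordinates in which $c=(0,0)$ and $q=(L,0)$.
The \emph{channel} of the segment is the part of $F$ in the half-strip
\[
  x\ge L/3-w,\qquad |y|\le w.
\]
Cut along its two long sides, and build a telescope in it with $a=L/3$ and
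$b=2L/3$. The rest of the channel, next to $q$, is a \emph{tab}.
The part of $F$ outside the channels is its \emph{body}.
Cut each chord except for the short interval where its two tabs meet.
For small $w$, the half-strips of $F$ are disjoint, the telescopes lie in the
interior of $F$, and the body is connected. So this is a refinement.
It has $2(n-1)$ telescopes and hence $4(n-1)$ creases.

\begin{algorithm}[Explode]
  Fix a large $\Lambda$, and start from the folded placement.
  \begin{enumerate}
  \item As $r$ grows from $1$ to $\Lambda$, translate each body by $(r-1)c$ and
    each tab by $(r-1)q$, extending the telescopes accordingly.
  \item Run Tree-Shrink, magnified by the factor $\Lambda$. Realize its changes
    of length by the telescopes, and its rotations by the hinges between tabs.
  \item Play backward the motion given by Steps 1 and 2 for the developed
    placement.
  \end{enumerate}
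\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:creases}]
  We show that Steps 1 and 2 cause no intersection for either placement.
  Choose $\lambda$ by Lemma~\ref{lem:tree}. We then choose $\Lambda$, the height
  bound $\eps<1$, and $m$, in that order. We take $\Lambda$ large enough that no
  segment ever becomes shorter than its original length, so that
  Lemma~\ref{lem:telescope} supplies all the lengths we need.

  However far the telescopes are extended, the material of one triangle
  projects injectively to the plane of its body. Indeed, each telescope and its
  tab stay over their own half-strip, which the body does not enter.
  So we need only separate material from different triangles.

  In Step 1, a point $p$ in the body of $F$ moves to $p+(r-1)c$, which lies in
  the dilated triangle $rF$ by convexity. The same holds for tab points, with $q$
  in place of $c$. Interior points go to interior points, and hinge points go to
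  the interior of the dilated chord. By $(*)$, the bodies and tabs therefore do
  not intersect. A telescope projects into the convex hull of the translates of
  its rectangle by $(r-1)c$ and $(r-1)q$, which is a compact subset of the
  interior of $rF$. For $r\in[1,\Lambda]$, this set stays at a positive distance
  from all other dilated triangles. If $\eps$ is less than half that distance,
  then the telescope hits nothing.

  For Step 2, give each point a \emph{shadow} on the moving tree. The shadow of a
  body point is the node $c$, and that of a channel point is the nearest point of
  its segment $cq$. Every point is within $D$ of its shadow, where $D-1$ is the
  largest diameter of a triangle. Now consider the unmagnified motion of the
  tree, and all pairs of its points that belong to different triangles. Exclude
  the pairs that lie on the two segments at a hinge node, each strictly nearer to
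  that node than to the other end of its segment. By Lemma~\ref{lem:tree} and
  compactness, the remaining pairs stay at distance at least some $\gamma>0$.
  Take $\Lambda>2D/\gamma$. Then two points from different triangles can collide
  only if they lie in the two channels at one hinge node.

  These two channels extend from their hinge line along two half-planes, and the
  angle between the half-planes is bounded away from zero. Each tab lies in its
  half-plane. Each telescope lies within $\eps$ of its half-plane, and at least a
  fixed distance from the hinge line. For small $\eps$, the channels therefore
  meet only along their hinge.

  Both placements reach the same state, with all chords flat and the same
  extensions. So Step 3 continues the motion to the development.
\end{proof}

\begin{corollary}
  If creases are allowed, a polyhedral surface has an unfolding with a continuous
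  blooming if and only if it has an unfolding. In particular, every orthogonal
  polyhedron of genus at most two has one.
\end{corollary}

\section{Blooming with Linearly Many Cuts}
\label{sec:cuts}

\begin{theorem}\label{thm:cuts}
  Every unfolding of size $n$ of a polyhedral surface has a refinement with
  $O(n)$ additional cuts that has a continuous blooming.
\end{theorem}

With few cuts we cannot build telescopes, so we shrink the faces instead.
The mechanism is the Miura fold \cite{Miu85}. Neighboring pieces touch along the
cuts, so we need a version that never leaves its own footprint.

A \emph{panel} is a convex polygon $K$ in the quadrant $x,y\ge0$ that contains
a point $(0,Y)$ with $Y>0$, and that contains $(x,0)$ whenever it contains
$(x,y)$. Its \emph{link} is a small square $[-a,0]\times[0,a]$, hinged to $K$
along its right side and to fixed material along its bottom side.

\begin{lemma}\label{lem:miura}
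  Given a panel $K$ and $\eps>0$, take $a$ small enough. Then $K$ can be creased
  so that $K$ and its link have a motion, rigid on each plate, that starts flat,
  fixes the bottom side of the link, and ends within $\eps$ of the origin.
  At all times, heights lie in $[0,\eps]$, and vertical projection maps the union
  of $K$ and its link injectively into its original position.
\end{lemma}

\begin{proof}
  Fix $0<k<1$, and let $\tau(x)$ be the distance from $x$ to $2a\Z$.
  Put $\eta=y-k\tau(x)$, and crease $K$ along $x\in a\Z$ and along $\eta\in a\Z$.
  As $\beta$ decreases from $1$ to $k$, let $\alpha=\sqrt{1+k^2-k^2/\beta^2}$ and
  \[
    M_\beta(x,y)=\Bigl(\alpha x,\;\;\beta\eta+\frac k\beta\,\tau(x),\;\;
      \sqrt{1-\beta^2}\;\tau(\eta)\Bigr).
  \]
  In the coordinates $(x,\eta)$, the partial derivatives of $M_\beta$ on a plate
  have squared lengths $1+k^2$ and $1$, and inner product $k\tau'(x)$. These values
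  do not depend on $\beta$, and $M_1$ is the identity. So each plate moves rigidly.

  The vertical projection of $M_\beta(x,y)$ is
  $\bigl(\alpha x,\;\beta y+k(1/\beta-\beta)\tau(x)\bigr)$, which is injective in
  $(x,y)$. For $\beta<1$ we can write it as
  \[
    \beta\,(x,y)+(\alpha-\beta)\,(x,0)+(1-\alpha)\,(0,y^*),
    \qquad y^*=\frac{k(1/\beta-\beta)\,\tau(x)}{1-\alpha}.
  \]
  This is a convex combination, because
  $\alpha^2-\beta^2=(1-\beta^2)(\beta^2-k^2)/\beta^2\ge0$. Moreover,
  $1-\alpha\ge(1-\alpha^2)/2=k^2(1-\beta^2)/(2\beta^2)$, so $0\le y^*\le2a/k$.
  If $2a/k\le Y$, then all three points lie in $K$, and so does the projection.

  The segment $\{0\}\times[0,a]$ rotates about the $x$-axis by the angle
  $\arccos\beta$. Let the link do the same; it then projects into its own square.
  Heights never exceed $a$. At the end, $\alpha=\beta=k$, so everything is within
  $k\operatorname{diam}K+2a$ of the origin. Choose $k$ small, and then $a$.
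\end{proof}

We now cut each triangle $F$ into twelve panels and a thin skeleton.
Join the incenter $c$ of $F$ to each vertex $v$ by a \emph{spine}.
The spines, and the radii to the points $m$ where the incircle touches the sides,
divide $F$ into six right triangles $cmv$.
On each chord choose an interior point $q$ that is not a touching point of either
incident triangle. In each triangle $cmv$, choose an interior point $p$ of the
leg $mv$, taking $p=q$ if some $q$ lies on that leg. Drop a perpendicular
\emph{rib} from $p$ to the spine $cv$. Its \emph{foot} is interior to $F$.

The spines and ribs form a tree $T$, which we root at an incenter.
By $(*)$, it is embedded in both placements, except that leaves may coincide.
It becomes a guide tree as soon as its leaf segments are shortened.

Within each triangle $cmv$, the \emph{skeleton} consists of the points at distance
at most $w$ from the line of the spine or from the line of the rib.
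What is left is two convex polygons. Because the angles of $cmv$ at $c$ and $v$
are acute, each polygon is a panel, with its origin at the corner near the foot
and its $x$-axis parallel to the spine. Carve its link out of the adjacent strip
along the rib, taking $a<w$. Cut around the panels and links, except at the hinges
of the links, and cut each chord except where its two ribs meet.
This is a refinement with $O(1)$ new cuts per triangle.

Finally we give each segment of $T$ an \emph{accordion}. Fix $\rho>0$.
For $w\ll\rho$, the part of the skeleton along the segment, at distance at least
$\rho$ from both of its ends, is a rectangle. Crease it crosswise into an even
number of equal pieces of length at most $w$. Folding these in a zigzag shortens
the segment to any length greater than $2\rho$. The far end is translated along
the segment, and the accordion remains a graph of height at most $w$ over its strip.

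\begin{algorithm}[Collapse]
  Start from the folded placement.
  \begin{enumerate}
  \item Shrink the panels by Lemma~\ref{lem:miura}, one at a time.
  \item Shorten each leaf segment of $T$ to half its length.
  \item Run Tree-Shrink on the resulting guide tree, using the accordions and the
    hinges between ribs.
  \item Play backward the motion given by Steps 1--3 for the developed placement.
  \end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:cuts}]
  Choose $\lambda$ by Lemma~\ref{lem:tree}, and $\rho$ less than a third of every
  length that occurs in Steps 2 and 3. Then choose $w$ small, and then $\eps<w$.

  Consider Step 1 in the folded placement. A panel $K$ in $F$ meets the boundary of
  $F$ only in the interior of one side. At most one other triangle contains that
  side, and it lies in a closed halfspace bounded by the plane of $F$. Let $K$ rise
  into the opposite halfspace. All remaining triangles are at a positive distance
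  from $K$, so $K$ avoids them if $\eps$ is small. Panels of other triangles that
  have already shrunk lie within $O(w)$ of their feet, hence far from $F$ if $w$ is
  small. Within $F$, the panel and its link stay over their own footprint.
  Their projection is continuous and injective, so interior points stay over
  interior points, and they avoid all other material of $F$. This last argument
  also covers the whole developed placement.

  In Steps 2 and 3, divide the material into accordions and \emph{node parts},
  the latter being the pieces left around the nodes of $T$. Each shrunken panel
  belongs to the node part at its foot. Every part stays within $O(w)$ of the
  corresponding portion of the moving tree. Accordions are embedded. A node part
  either moves rigidly or consists of two flat pieces hinged along a chord, in
  distinct half-planes, so it is embedded too.

  If the portions of the tree corresponding to two parts are disjoint throughout,
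  then by compactness the parts are disjoint for small $w$. By $(*)$ and
  Lemma~\ref{lem:tree}, this leaves only two cases. The first is an accordion and an
  adjacent node part. These come close only near the crease that they share, where
  their union is a graph over a strip. The second is two node parts at leaves that
  coincide at the start of Step 2. During Step 2 each of these is flat and slides
  within its own triangle, so they are disjoint by $(*)$. After Step 2, the
  corresponding portions of the tree are disjoint.

  Both placements again reach the same state, and Step 4 completes the blooming.
\end{proof}

\section{Cuts and Creases Cannot Both Be Few}
\label{sec:lower}

Each of our constructions uses one resource in an amount that depends on the
geometry of the surface. We now show that this dependence cannot be removed,
even if we are free to choose the unfolding.

\begin{theorem}\label{thm:lower}
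  There are orthogonal polyhedra $Q_L$ of genus zero, all with the same number of
  facets, with the following property. If an unfolding of $Q_L$, with any creases,
  has a continuous blooming, then $\Omega(\log L)$ triangles are needed to
  triangulate its plates.
\end{theorem}

By \cite{DFO07}, these polyhedra have unfoldings of size bounded independently of
$L$. So no function of $n$ bounds the cuts in Theorem~\ref{thm:creases}, or the
creases in Theorem~\ref{thm:cuts}.

The proof adapts the ``knitting needles'' argument for locked chains
\cite{CJ98,BDD01}, which also underlies \cite{BLS05}. The extra ingredient is that
a path with few segments must have a large gap among its segment lengths.

\begin{proof}
  Take a lattice path that arrives along the negative $x$-axis, ties a trefoil well
  inside the ball $B_0$ of radius $R$ about the origin, and leaves along the positive
  $x$-axis. Truncate it at $|x|=L$, thicken it to a solid tube of square
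  cross-section and width $1/2$, and let $Q_L$ be the boundary of the tube.
  Outside $B_0$ the tube consists of two straight \emph{arms}.
  Any simple arc that runs through the tube from one arm to the other is knotted,
  because its knot type has the trefoil as a summand and knots have no inverses
  under connected sum \cite{Lic97}. In particular, no straight segment in the tube
  meets both arms.

  Suppose that a blooming exists whose plates are triangulated by $k$ triangles,
  where $6^kR<L/10$. Following a path in the dual graph, we get a simple polygonal
  path in the cut surface from the far end of the left arm to the far end of the
  right arm. It has at most $k$ segments, each within one triangle. Sort their
  lengths as $\ell_1\le\ell_2\le\cdots$, and put $s_i=R+\ell_1+\dots+\ell_i$.
  The path is longer than $L$, so $\ell_{i+1}>5s_i$ for some $i\ge0$.
  Take the least such $i$, and put $s=s_i\le6^iR<L/10$.
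  Call a segment \emph{long} if it is longer than $5s$.
  The other segments have total length $s-R$.

  Every long segment meets exactly one arm. The first one along the path meets the
  left arm, and the last one meets the right arm. So the path contains a subpath
  $\sigma\mu\sigma'$, where $\sigma$ and $\sigma'$ are long segments that meet
  different arms, and $\mu$ has length at most $s-R$. The subpath $\mu$ meets $B_0$.
  Hence, if $p$ is its first point, the ball $B$ of radius $3s$ about $p$ contains
  $B_0$.

  Let $B$ move with $p$ during the blooming. At all times, $\mu$ lies inside $B$, and
  each of $\sigma,\sigma'$ crosses the boundary of $B$ exactly once. So the part of
  $\sigma\mu\sigma'$ in $B$ is a continuously moving, properly embedded polygonal arc,
  and its knot type is constant. At the start it is knotted. At the end it is planar,
  hence unknotted. This contradiction shows that $6^kR\ge L/10$.
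\end{proof}

\section{Creases Cannot Be Avoided}
\label{sec:hooks}

For convex polyhedra, cuts alone make any unfolding bloom \cite{DDH11}.
This fails without convexity, however many cuts are allowed.

\begin{theorem}\label{thm:hooks}
  There is a polyhedron of genus zero with an unfolding of which no refinement
  without creases has a continuous blooming. There is also a polyhedral disk that
  has an unfolding, but has no unfolding that blooms without creases.
\end{theorem}

The idea is that cuts can make a winding corridor thinner but cannot make it
flexible, so it is enough to interlock three planar corridors. As in \cite{CDR02},
we obtain a locked configuration by perturbing a rigid self-touching one.

Let $P_1,P_2,P_3$ be the vertical planes through the sides of a horizontal
equilateral triangle. They meet in three vertical lines. On each line mark five
\emph{contacts} above the plane $z=0$. At each contact, draw two short segments
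centered there, one in each of the two planes. If $u$ and $u'$ are horizontal unit
vectors in those planes and $e$ is the vertical unit vector, give the segments the
directions $u+se$ and $u'+te$, where $(s,t)$ takes the values
\[
  (0,0),\quad(1,0),\quad(1,0),\quad(0,1),\quad(0,1)
\]
at the five contacts. In each plane $P_i$, join the ten segments into a tree $A_i$,
using a vertical trunk between the two lines and branches that do not meet those
lines.

\begin{lemma}\label{lem:rigid}
  There is an $\eta>0$ with the following property. If $A_1$ is fixed, $A_2$ and
  $A_3$ are displaced rigidly by at most $\eta$, and all fifteen pairs of segments
  still intersect, then $A_2$ and $A_3$ have not moved.
\end{lemma}

\begin{proof}
  Intersecting segments are coplanar, which gives fifteen smooth equations.
  It suffices to show that their linearization has only the zero solution.
  On one of the three lines, write the relative velocity of the two trees as
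  $V_1u+V_2u'+V_3e$. Along the line, $V_3$ is constant, and $V_1$ and $V_2$ are affine
  functions of height. The linearized equation at a contact says that the velocity
  lies in the span of the two segments, that is, $V_3=sV_1+tV_2$.
  The first contact gives $V_3=0$, the next two give $V_1\equiv0$, and the last two
  give $V_2\equiv0$. So the relative velocity is a rotation about the line.
  Taken cyclically, the three relative velocity fields sum to zero. Their axes are
  parallel but not coplanar, so each of them vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hooks}]
  \emph{The hooks.} Fix a small $\delta>0$. In $P_i$, walk once around $A_i$ at offset
  $3^i\delta$, starting and ending beside the foot of the trunk. This gives a simple
  polygonal arc, with a \emph{strand} on either side of each contact segment.
  At every contact, the two strands of one arc pass between the two strands of the
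  other, and the three arcs are disjoint.
  One end of each arc is its \emph{tip}. Extend the other end by a \emph{tail} in $P_i$,
  which runs horizontally to a large distance, below all contacts, and then vertically
  down to $z=0$. The three tails head in the same rotational sense, so they do not meet.
  Thicken each arc to a polygon of width $\eps\ll\delta$, called a \emph{hook}, and
  extrude it by $\eps$ to a prism.

  \emph{The polyhedron and its unfolding.} The outer side of the vertical part of a tail
  lies on a supporting line of its hook. It extrudes to a narrow vertical rectangle, the
  \emph{outer face} of the prism. Stand the three prisms on top of a tall right prism over
  a convex hexagon, the \emph{hub}, so that their outer faces are flush with three
  alternate sides of the hub. The boundary of the union is a polyhedron of genus zero.

  Unfold the six sides of the hub outward from its bottom. Attach the top of the hub to a
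  side that carries no prism. The lateral faces of each prism unroll into a straight strip
  that continues its outer face. Attach its two hook facets along the two vertical edges of
  the outer face. By the supporting-line property, they fall on opposite sides of the strip.
  Everything attached to a side of the hub lies beyond the top edge of that side, and its
  size does not depend on the height of the hub. So for a tall hub there is no overlap.
  For the disk, keep only the bottom of the hub, the three side facets that contain the
  outer faces, and one hook facet from each prism.

  \emph{No blooming.} Consider a refinement of this unfolding, or any unfolding of the disk,
  with no creases. Each hook facet has hinges only on the outer side of its tail. Because the
  cut surface is connected, some plate of the hook contains a path from the tip to the tail.
  Choose one such path for each $i$. It moves rigidly, and we let $A_i$ move with it.

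  Take $\eta$ as in Lemma~\ref{lem:rigid}, and small compared with the contact segments.
  We claim that, as long as the trees stay within $\eta$ of their initial relative positions,
  the two segments at each contact stay within $O(\delta)$ of each other.
  The path with the larger offset contains two subarcs that follow its two strands along the
  middle half of its segment. Close them into a loop by two connecting segments of length
  $O(\delta)$, and span the loop by a possibly singular disk within $O(\delta)$ of the contact
  segment. The other path contains a subarc that follows one of its strands in the same way.
  Initially this subarc has intersection number $\pm1$ with the disk. During the motion its
  ends stay away from the disk, it stays away from the two connecting segments, and it never
  meets the first path. So the intersection number does not change, which proves the claim.

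  Suppose that a blooming existed for arbitrarily small $\delta$. The three planes coincide at
  the end of a blooming, so there is a first moment at which the displacement of $A_2,A_3$
  relative to $A_1$ equals $\eta$. Letting $\delta\to0$ along a subsequence, we obtain a
  displacement of exactly $\eta$ at which all fifteen pairs of segments intersect.
  This contradicts Lemma~\ref{lem:rigid}.
\end{proof}

\section{Opening the Source Unfolding Out of Order}
\label{sec:source}

The source unfolding of a convex polyhedron lays out all shortest paths from a source point
as straight segments. The blooming of \cite{DDH11} opens its hinges from the leaves inward.
Open Problem~2 of that paper asks whether any monotone opening would do, or equivalently
whether two shortest paths from the source stay disjoint however their hinges are opened.
The answer is no.

\begin{theorem}
  There are a tetrahedron, two shortest paths on it from a common source, and an edge crossed
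  only by the first path, such that partly opening this edge makes the two paths meet.
\end{theorem}

\begin{proof}
  Let the base be a triangle $ABC$ in the plane $z=0$. Put the apex $v$ at height $\eps$ above
  an interior point $\bar v$ with $\angle AC\bar v<\angle BC\bar v$. The faces $ABv$, $ACv$, and
  $BCv$ lie in the graphs of affine functions $\eps f_0$, $\eps f_1$, and $\eps f_2$.
  Choose the source $s$ inside the face $ABv$, above a point $\bar s$ of the line $C\bar v$.
  Choose $b$ in the base, near $C$, on the bisector of the angle at $C$. Then $b$ lies under the
  face $BCv$. Because $f_1(C)=f_2(C)=0<f_0(C)$, we may assume that $f_0(b)-f_1(b)>f_2(b)>0$.

  As $\eps\to0$, shortest paths converge to those on the doubly covered triangle. There, the
  shortest path from $\bar s$ on top to $b$ on the bottom is unique and crosses $AC$. Indeed,
  a route across $AB$ is longer because $b$ is near $C$, and a route across $BC$ is longer
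  because $\angle AC\bar s<\angle BC\bar s$. So for small $\eps$, the shortest path from $s$ to
  $b$ crosses the edges $Av$ and $AC$. Similarly, the shortest paths from $s$ to the points of the
  face $BCv$ that lie nearly above $b$ cross only the edge $Bv$.

  Now open the edge $Av$ until it is flat. This moves $b$ horizontally by $O(\eps^2)$, and raises
  it by $\eps(f_0(b)-f_1(b))+O(\eps^2)$, which exceeds $\eps f_2(b)$ by an amount of order $\eps$.
  So on the way $b$ passes through the face $BCv$, at a point whose shortest path from $s$ has
  not moved.
\end{proof}

\section{Open Problems}
\label{sec:open}

The obstruction in Theorem~\ref{thm:hooks} concerns a particular unfolding of a closed surface.
We do not know whether a better choice of unfolding can always avoid creases.

\begin{open}
  Does every closed polyhedron that has an unfolding have one that blooms without creases?
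  Does every orthogonal polyhedron of genus zero?
\end{open}

Theorem~\ref{thm:cuts} needs only linearly many cuts, and none of our lower bounds shows that
any are required.

\begin{open}
  Can every unfolding be made to bloom by adding finitely many creases and no cuts?
\end{open}

Our constructions give no polynomial bound on the total number of plates, because Tree-Shrink
uses lengths that are exponentially small in the depth of the tree.

\begin{open}
  Is there always a blooming refinement whose size is polynomial in $n$ and in the ratio of the
  diameter of the surface to its smallest feature? Can the dependence on this ratio be
  logarithmic, as in Theorem~\ref{thm:lower}?
\end{open}

The first open problem of \cite{DDH11}, whether a single shortest path on a convex polyhedron
can intersect itself when its hinges are opened, also remains open.

\end{document}
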